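\documentclass[nofootinbib,onecolumn]{revtex4-2}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Nonperturbative dimensional reduction of a finite-size scalar field model at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a thermal $\phi^4$ film in $D=2,3,4$ euclidean dimensions reduces to the thermal model in $D-1$ dimensions when its thickness $L$ goes to zero. The result concerns the full functional integral, regularized on a lattice of spacing $a$, and holds for any value of the reduced coupling. The bare mass is shifted by an amount that is independent of the temperature, the volume and the mass itself. If one of the two models has bounded susceptibility, their responses to a source then differ by at most $L$ times a power of $\ln(1/a)$. In $D=4$ the film thus converges to the interacting three-dimensional theory, even if the cutoff grows like the exponential of a small power of $1/L$. At zero temperature its critical mass converges as well.
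\end{abstract}

\maketitle

\section{Introduction}

A field on a circle of length $L$ splits into a constant mode and a tower of modes with masses of order $1/L$. For small $L$ one expects the tower to decouple and to leave a model with one dimension less. This is dimensional reduction.

The best studied circle is that of imaginary time, for which small $L$ means high temperature~\cite{AP}. Alvarez-Estrada analyzed the leading high-temperature terms of the renormalized Green functions of $\phi^4$ theory~\cite{AE}. Landsman proved that diagrams with nonstatic modes are suppressed~\cite{L1}, and showed that a fixed four-dimensional $\phi^4$ theory reduces only up to a finite order in the coupling~\cite{L2}. Current studies of thermal phase transitions match the two theories perturbatively and then treat the reduced one numerically~\cite{BN,Gould}.

Cavalcanti, Louren\c{c}o, Linhares and Malbouisson~\cite{CLLM} kept the inverse temperature $\beta$ finite and shrank a second, spatial circle. For the one-loop amplitude $\mathcal I_\rho^{D,d}$, with $\rho$ propagators, $d$ compact dimensions and vanishing external momenta, they found
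\begin{equation}
L\,\mathcal I^{D,2}_\rho(M^2;\beta,L)\Big|_{L\to0}=\mathcal I^{D-1,1}_\rho(M^2;\beta)+\text{divergent terms},
\label{source}
\end{equation}
and they defined the reduction by discarding the divergent terms. The analysis was extended to fermions and other boundary conditions in Ref.~\cite{CLLM2}, and a small-$L$ representation of graphs with any number of loops was given in Ref.~\cite{Cav}. In all these works the reduction is carried out diagram by diagram. The perturbation series is only asymptotic, however, and it has no small parameter near the phase transition. These results therefore do not decide whether the two models approach each other, and we know of no earlier proof that they do.

In this article we give such a proof for $D=2,3,4$. We use a lattice of spacing $a$, since in four dimensions the continuum limits of the bulk model are Gaussian~\cite{ADC}. For an arbitrary $g>0$ we compare
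\begin{itemize}
\item a film in $D$ dimensions, with inverse temperature $\beta$, thickness $L$, coupling $\lambda=gL$ and bare squared mass $\mu+\delta\mu$;
\item a surface in $D-1$ dimensions, with inverse temperature $\beta$, coupling $g$ and bare squared mass $\mu$.
\end{itemize}
We construct a shift $\delta\mu(g,a,L)$ for which the exact field expectations in a source differ by $\mathcal O(L\ln^{60}(1/a))$. It is enough that one of the two susceptibilities be bounded. No term is discarded, and the estimate is uniform in the volume and down to zero temperature. Convergence of the correlation functions and of the zero-temperature critical mass follows.

The proof uses the mass as the parameter of a renormalization group flow. For large mass we solve Polchinski's equation~\cite{Pol} up to an order that grows with the cutoff. Flow equations were used for temperature-independent renormalization in Ref.~\cite{KMR}, and the idea of combining a truncated effective force with an equation for the remainder is taken from Refs.~\cite{Duch,GM}. For the remaining masses we use a correlation inequality of Ding, Song and Sun~\cite{DSS}. Bauerschmidt and Dagallier~\cite{BD} applied it along the same flow to prove log-Sobolev inequalities. Here it controls the difference between models of different dimension.

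\section{The model}

We take a real field on $a\mathbb Z^D$ with period $\beta$ in imaginary time, period $L=Na$ in the last coordinate $x_D$, and period $R$ in the other $D-2$ directions. Lengths are measured in a fixed unit, with $\beta,R\ge1$ and $L\le 1/e$. The integers $\beta/a$, $R/a$ and $N$ are even. In terms of $\varphi=\sqrt L\,\phi$ and $g=\lambda/L$, the usual nearest-neighbor action reads
\begin{equation}
S_E=\int_x\left\{\frac12(\nabla\varphi)^2+\frac\mu2\varphi^2+\frac g{4!}\varphi^4\right\},
\qquad \int_x=v\sum_x,\qquad v=\frac{a^{D-1}}N ,
\label{action}
\end{equation}
where the sum runs over one period. The same formula with $N=1$ defines the surface. Superscripts $N$ and $1$ distinguish the two models, and statements without them apply to both. In both cases $v\ge a^4$ and the total volume is $V=\beta R^{D-2}$.

We use the abbreviations
\begin{equation}
\ell=\ln\frac1a,\qquad n=\lceil\ell\rceil,\qquad q=\ell^3,\qquad S=\ell^{28},\qquad
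\hat s=\min(s,a^{-2}),\qquad \theta_s=\frac{\hat s}s .
\end{equation}
Here $n$ will be the order of perturbation theory and $S$ the squared mass at which the models are matched. For $s\ge1$,
\begin{equation}
\int_0^s\theta_r^2\,dr\le2\hat s,\qquad \int_s^\infty\theta_r\,\frac{dr}r\le3\ell\,\theta_s .
\label{theta}
\end{equation}
The letter $A$ denotes absolute constants. The letter $C$ denotes constants that depend only on $g$ and on the susceptibility bound $K$ of Sec.~\ref{sec:red}. We assume throughout that $L\le\ell^{-15}$ and that $\ell$ is large in terms of $g$ and $K$. For a random field $Y$ we write $|Y|_r=\max_x(\E|Y_x|^r)^{1/r}$.

\subsection{Correlation inequalities}

Let $\langle\cdot\rangle_{\mu,h}$ be the expectation with weight $\exp(-S_E+\int_xh_x\varphi_x)$, and let a semicolon denote a covariance. We define the field expectation, the propagator, the susceptibility and the bubble by
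\begin{equation}
b(\mu,h)_x=\langle\varphi_x\rangle_{\mu,h},\qquad G(x,y)=\langle\varphi_x\varphi_y\rangle_{\mu,0},\qquad
\chi=\frac1{M^2}=\int_xG(0,x),\qquad B=\int_xG(0,x)^2 .
\end{equation}
We need four known results.

The first is the Ding--Song--Sun inequality~\cite{DSS}, in the form stated for $\phi^4$ models in Ref.~\cite{BD}. For every real source, of any sign,
\begin{equation}
0\le\langle\varphi_x;\varphi_y\rangle_{\mu,h}\le G(x,y),
\qquad\text{hence}\qquad
|b(\mu,h)_x-b(\mu,\tilde h)_x|\le\int_yG(x,y)\,|h_y-\tilde h_y| .
\label{dss}
\end{equation}

The second is the infrared bound~\cite{FSS}, $\hat G(p)\le\omega_p^{-2}$, where $\hat G(p)=\int_xe^{-ipx}G(0,x)$ and $\omega_p^2=4a^{-2}\sum_i\sin^2(ap_i/2)$. Since also $0\le\hat G\le\chi$, Parseval's identity gives
\begin{equation}
B\le\frac4V\sum_p\frac1{(\omega_p^2+M^2)^2}.
\label{ir}
\end{equation}

The third concerns the connected four-point function $G_4$ at $h=0$. For an Ising ferromagnet with couplings $J_{ij}$, write $\langle ij\rangle$ for the spin correlation. The inequalities of Lebowitz~\cite{Leb} and of Aizenman and Graham~\cite{AG} state that
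\[
0\le-G_4(1,2,3,4)\le\sum_{i,j}J_{ij}\langle12;ij\rangle\langle j3\rangle\langle j4\rangle
+\langle12\rangle\langle13\rangle\langle14\rangle+\langle21\rangle\langle23\rangle\langle24\rangle .
\]
The model~\eqref{action} is the limit $m\to\infty$ of such ferromagnets~\cite{SG}, with $\varphi_z=\gamma m^{-3/4}\sum_{i=1}^m\varepsilon_{z,i}$, $\varepsilon_{z,i}=\pm1$ and $\gamma^{-4}=gv/2$. The couplings are $m^{-1}+\mathcal O(m^{-3/2})$ inside a block and $\mathcal O(m^{-3/2})$ between neighboring blocks. By symmetry, $\langle\varphi_y\varepsilon_{z,i}\rangle=\langle\varphi_y\varphi_z\rangle/(\gamma m^{1/4})$. Thus the last two terms and the bonds between blocks contribute $\mathcal O(m^{-1/2})$, and the bonds inside the blocks leave
\begin{equation}
0\le-G_4(x_1,x_2,x_3,x_4)\le\frac g2\int_z\langle\varphi_{x_1}\varphi_{x_2};\varphi_z^2\rangle\,G(z,x_3)\,G(z,x_4).
\label{ag0}
\end{equation}
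Now $-\partial_\mu\chi=\frac12\int_{x,z}\langle\varphi_0\varphi_x;\varphi_z^2\rangle=\chi^2+\frac12\int_{x,z}G_4(0,x,z,z)$. By Eq.~\eqref{ag0} the last term lies between $\frac g2B\,\partial_\mu\chi$ and $0$. Therefore
\begin{equation}
1\le\frac{d\mu}{dM^2}\le1+gB,\qquad \int_{x,y,z}|G_4(0,x,y,z)|\le g\chi^4 .
\label{ag}
\end{equation}
On the finite lattice $M^2$ increases from $0$ to $\infty$ as $\mu$ runs over the real line.

The fourth is the Lee--Yang theorem~\cite{SG,New}. For a constant source it gives $Vb(\mu,h)=\alpha h+\sum_i2h/(t_i^2+h^2)$, with $\alpha\ge0$ and real $t_i$. For $h>0$ the difference $\chi h-b$ is then nonnegative and at most its cubic Taylor term, so that
\begin{equation}
0\le\chi h-b(\mu,h)\le g\chi^4h^3 .
\label{ly}
\end{equation}

\subsection{Flow in the mass}

We denote derivatives with respect to a field by primes, and put their directions in brackets. Differentiation of the partition function gives
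\begin{equation}
\partial_\mu b+\frac1{2v}\sum_x\frac{\partial^2b}{\partial h_x^2}+b'[b]=0 .
\label{burgers}
\end{equation}
We use the standard probabilistic form of this equation, known as stochastic localization~\cite{Eldan}. Given a source $H_0$, draw $\varphi$ from $\langle\cdot\rangle_{\mu,H_0}$ and set $H_t=H_0+t\varphi+\widetilde W_t$. Here the $\widetilde W_{t,x}$ are independent Brownian motions of variance $t/v$. By Bayes' formula, the law of $\varphi$ given the history of $H$ up to time $t$ is $\langle\cdot\rangle_{\mu+t,H_t}$. Moreover,
\begin{equation}
dH_t=b(\mu+t,H_t)\,dt+dW_t ,
\label{sde}
\end{equation}
where $W$ has the same law as $\widetilde W$. The process $b(\mu+t,H_t)$ is a martingale that converges to $\varphi$. By Eq.~\eqref{dss}, the quadratic variation of each component grows at a rate at most $B(\mu+t)$. This gives the first of the bounds
\begin{equation}
|b(\mu+t,H_t)-b(\mu,H_0)|_q^2\le Aq\int_\mu^{\mu+t}B(\mu')\,d\mu',\qquad
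|b(\mu,W_t)|_q^2\le Aq\,tB(\mu).
\label{moments}
\end{equation}
The second is Gaussian concentration. Indeed, $b(\mu,W_t)_x$ is an odd function of the normalized Gaussian variables, with Lipschitz constant at most $\sqrt{tB}$ by Eq.~\eqref{dss}.

\subsection{Free propagators}

Let $P_s=(s-\Delta)^{-1}$ on the infinite lattice. It is a convolution with a positive kernel of total weight $1/s$. For a convolution $T$ we put $\|T\|_\kappa=\sum_z|T(z)|e^{\kappa|z|}$, where $|z|=\sum_i|z_i|$. There is an absolute $c_0>0$ such that, for $s\ge1$ and $0\le\kappa\le\kappa_s\equiv c_0\hat s^{1/2}$,
\begin{equation}
\|P_s\|_\kappa\le A/s,\qquad\|\nabla_iP_s\|_\kappa\le As^{-1/2},\qquad\|\nabla_i\nabla_jP_s\|_\kappa\le A\ell .
\label{prop}
\end{equation}
To see this, recall that the one-dimensional lattice heat kernel $p_t$ is even, decreases in $|z|$, and satisfies
\[
\sum_zp_t(z)e^{\kappa z}=e^{2t(\cosh\kappa a-1)/a^2},\qquad p_t(z-a)-p_t(z+a)=\frac{az}t\,p_t(z).
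\]
These facts and the semigroup property give $\|\nabla^me^{t\Delta}\|_\kappa\le A\min(t^{-1/2},a^{-1})^me^{A\kappa^2t}$ for $m=0,1,2$ and $\kappa a\le1$. Integration against $e^{-st}$ yields Eq.~\eqref{prop}.

The geometry enters the loops only through the kernel
\begin{equation}
\Gamma_s(x)=\frac1V\sum_p\frac{e^{ipx}}{(\omega_p^2+s)^2}=\frac1v\sum_{z\equiv x}P_s^2(z),
\label{gamma}
\end{equation}
where $P_s^2$ is the square of the operator and $z$ runs over the periodic images of $x$. In particular, $\Gamma_s^N(0)$ is the lattice version of $L\mathcal I_2^{D,2}$. We write $(\omega^2+s)^{-2}=\int_0^\infty te^{-t(\omega^2+s)}dt$. A direction of period $\beta$ contributes a factor at most $\min\{A(\beta^{-1}+t^{-1/2}),a^{-1}\}$, and similarly for $R$. Since $D-1\le3$,
\begin{equation}
|\Gamma^1_s|\le A(s^{-2}+s^{-1/2})\quad(s>0),\qquad|\Gamma^1_s|\le A\hat s^{-1/2}\theta_s^2\quad(s\ge1).
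\label{gamma1}
\end{equation}
The $m$th transverse mode of the film, $1\le|m|\le N/2$, has a frequency $\omega_m$ between $4|m|/L$ and $2/a$. It contributes at most $\Gamma^1_{s+\omega_m^2}(0)\le A\theta_s^2L/|m|$. Hence
\begin{equation}
|\Gamma^N_s-\Gamma^1_s|\le AL\ell\,\theta_s^2\qquad(s>0).
\label{heavy}
\end{equation}
Together with Eq.~\eqref{ir}, this gives for both models
\begin{equation}
B\le A(M^{-4}+M^{-1}+L\ell),\qquad\text{and}\qquad B\le A\ell^{-14}\theta_{M^2}^2\quad\text{if }M^2\ge S/2 .
\label{bubble}
\end{equation}

Let $\Gamma^\infty$ be the kernel for $\beta=R=\infty$, which retains only the images in the direction $x_D$. In the norm $[\Gamma]=\sup_{s\ge S,\,x}\theta_s^{-2}e^{-\ell^2|x|}|\Gamma_s(x)|$ we have
\begin{equation}
[\Gamma^\infty]\le[\Gamma]\le A\ell^{-14},\qquad[\Gamma^N-\Gamma^1]\le AL\ell,\qquad[\Gamma-\Gamma^\infty]\le e^{-\ell^2/2}.
\label{gnorm}
\end{equation}
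For $|x|\ge1/2$ the last bound is due to the weight. For $|x|<1/2$ the omitted images have $|z|\ge1/2$, so by Eq.~\eqref{prop} they contribute at most $Aa^{-4}s^{-2}e^{-\kappa_S/2}$, with $\kappa_S=c_0\ell^{14}$.

\subsection{The effective force}

We consider translation-invariant polynomial maps on the infinite lattice, with the norm
\[
F(u)_x=\sum_{z_1,\dots,z_m}F(z_1,\dots,z_m)\,u_{x+z_1}\cdots u_{x+z_m},\qquad
\|F\|_\kappa=\sum_{z_1,\dots,z_m}|F(z_1,\dots,z_m)|\,e^{\kappa\,\mathrm{diam}\{0,z_1,\dots,z_m\}} .
\]
They act on periodic fields of any period. With $\Delta_\Gamma=\sum_{y,z}\Gamma(y-z)\,\partial^2/\partial u_y\partial u_z$ we have
\begin{equation}
\|F'[\widetilde F]\|_\kappa\le m\|F\|_\kappa\|\widetilde F\|_\kappa,\qquad
\|\Delta_{\Gamma_s}F\|_\kappa\le m^2[\Gamma]\,\theta_s^2\,\|F\|_{\kappa+\ell^2}.
\label{algebra}
\end{equation}

In this subsection $\Gamma_s(x)$ is any complex kernel that is even in $x$, continuous in $s$, and satisfies $[\Gamma]\le\ell^{-13}$. For $s\ge S$, $1\le k\le n$ and $0\le j\le k$ we define maps $F_s^{kj}$ of degree $2j+1$ by Polchinski's hierarchy,
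\begin{equation}
\partial_sF_s^{kj}=-\frac12\Delta_{\Gamma_s}F_s^{k,j+1}
+\sum_{\substack{k_1+k_2=k\\ j_1+j_2=j}}(F_s^{k_1j_1})'\big[P_s^2F_s^{k_2j_2}\big],\qquad F_s^{k,k+1}=0 .
\label{hier}
\end{equation}
At $s=\infty$ we require $F^{11}(u)=u^3/6$ and $F^{k0}(u)=\nu_ku$, and that all other terms vanish. The number $\nu_k$ is fixed by the condition that $F_S^{k0}$ annihilate constant fields. Thus $F^{kj}$ collects the graphs of order $k$ with $k-j$ loops, and only the mass is renormalized.

We measure $F_s^{kj}$ and its derivative with the weight $\kappa=\kappa_s-(k-j)\ell^2$. This weight is positive and nondecreasing in $s$, and we omit it from the notation. With $c_{kj}=\ell^{7j-k-6}$, we claim that
\begin{equation}
\|F_s^{kj}\|\le c_{kj}\,s^{1-j}\quad(j\ge1),\qquad\|P_sF_s^{k0}\|\le c_{k0}\,\theta_s,\qquad|\nu_k|\le c_{k0}\,a^{-2}.
\label{kernels}
\end{equation}

The proof is by induction, upward in $k$ and downward in $j$. It starts from $F_s^{11}(u)=u^3/6$ and $c_{11}=1$. We have $\ell^{-13}c_{k,j+1}=c_{k_1j_1}c_{k_2j_2}=\ell^{-6}c_{kj}$. The sum in Eq.~\eqref{hier} has at most $An^2$ terms. In each of them we assign one $P_s$ to each factor, noting that $F_s^{k_10}$ commutes with $P_s$. Equations~\eqref{prop} and~\eqref{algebra} then give
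\begin{equation}
\|\partial_sF_s^{kj}\|\le A\ell^{-3}c_{kj}\,s^{-j}\,\theta_s^{\max(2-j,0)} .
\label{derivative}
\end{equation}
For $j\ge1$ we integrate from $s$ to $\infty$. By Eq.~\eqref{theta} this costs at most a factor $3\ell$, and Eq.~\eqref{kernels} follows.

For $j=0$ the derivative $T_r=\partial_rF_r^{k0}$ is a convolution. Its kernel is even, because the hierarchy is invariant under $x\to-x$. With $\bar T_r=\sum_zT_r(z)$, the boundary conditions give
\[
F_s^{k0}=\int_S^s\bar T_r\,dr-\int_s^\infty(T_r-\bar T_r)\,dr,\qquad\nu_k=\int_S^\infty\bar T_r\,dr .
\]
The bound on $\nu_k$ follows from Eqs.~\eqref{derivative} and~\eqref{theta}. Next, $T_r-\bar T_r=\frac12\sum_zT_r(z)(\tau_z+\tau_{-z}-2)$, where $\tau_z$ is the translation by $z$. We write $\tau_z+\tau_{-z}-2=\tau_{-z}(\tau_z-1)^2$ and expand $\tau_z-1$ along a shortest lattice path. For $r\ge s$, Eq.~\eqref{prop} gives
\[
\|P_s(\tau_z+\tau_{-z}-2)\|_\kappa\le Ae^{\kappa|z|}\min\big(\ell|z|^2,s^{-1}\big)\le\frac{A\ell}{\hat r}\,e^{(\kappa+\kappa_r-\kappa_s)|z|}.
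\]
In the last step we use the first entry of the minimum if $\hat r\ge4\hat s$, and the second otherwise. The exponent on the right is the weight with which $T_r$ is measured. Therefore
\[
\|P_sF_s^{k0}\|\le A\ell^{-3}c_{k0}\left(\frac1s\int_0^s\theta_r^2\,dr+\ell\int_s^\infty\theta_r\frac{dr}r\right)\le\frac A\ell\,c_{k0}\,\theta_s ,
\]
which closes the induction.

We also need the dependence on the loop kernel. Let $[\Gamma],[\widetilde\Gamma]\le\ell^{-13}/4$. The solution for $\Gamma+\zeta(\widetilde\Gamma-\Gamma)$ is a polynomial in $\zeta$, and it obeys Eq.~\eqref{kernels} in the disc $|\zeta|\le\ell^{-13}/(2[\Gamma-\widetilde\Gamma])$. By the Schwarz lemma, the difference of the solutions for $\Gamma$ and $\widetilde\Gamma$ obeys Eq.~\eqref{kernels} with the extra factor
\begin{equation}
4\ell^{13}\,[\Gamma-\widetilde\Gamma].
\label{lip}
\end{equation}

We now define the truncated force, the counterterm and the truncation error:
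\begin{equation}
F_s=\sum_{k=1}^n\sum_{j=0}^kg^kF_s^{kj},\qquad\nu(\Gamma)=\sum_{k=1}^ng^k\nu_k,\qquad
\mathcal R_s=\partial_sF_s+\frac12\Delta_{\Gamma_s}F_s-F_s'[P_s^2F_s].
\end{equation}
The admissible size of the field is $U_s=\ell^{-7/2}\hat s^{1/2}$. It satisfies $1\le U_s\le1/a$ and
\[
g^kc_{kj}\,(U_s^2/s)^j=\ell^{-6}(g/\ell)^k\,\theta_s^j .
\]
Let $u$ and $w$ be random periodic fields with $|u|_q\le U_s$. We apply H\"older's inequality to each monomial, which requires moments of $u$ of order at most $2n\ell\le q$. Summing over $k$ and $j$, we obtain $|\nu|\le a^{-2}$ and
\begin{subequations}
\begin{align}
|P_sF_s(u)|_2&\le\ell^{-4}\theta_s\,|u|_q,\label{e1}\\
|P_sF_s'(u)[P_sw]|_1&\le\ell^{-4}\theta_s\,s^{-1}|w|_{\ell/(\ell-1)},\label{e2}\\
|P_sF_s''(u)[w,w]|_1&\le|w|_4^2,\label{e3}\\
|\mathcal R_s(u)|_1&\le(g/\ell)^n\,\theta_s^2\,U_s\le a^4\theta_s^2 .\label{e4}
\end{align}
\end{subequations}
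For the last line, note that $\mathcal R_s$ consists of the bilinear terms with $k_1+k_2>n$. There are at most $(n+1)^4$ of them, and each is bounded by $An\ell^{-12}(g/\ell)^{k_1+k_2}\theta_s^2U_s$, as in Eq.~\eqref{derivative}.

\section{Dimensional reduction}
\label{sec:red}

The mass shift is the difference of the counterterms at zero temperature and infinite volume,
\begin{equation}
\delta\mu=\nu(\Gamma^{N,\infty})-\nu(\Gamma^{1,\infty}).
\label{shift}
\end{equation}
It is a polynomial in $g$, determined by Eq.~\eqref{hier}. It does not depend on $\beta$, $R$ or $\mu$. Our main result is the following.

\emph{For every $g>0$ and $K\ge1$ there are constants $c,C>0$ with this property. Let $\eta\equiv L\ln^{60}(1/a)\le c$, $\beta,R\ge1$ and $\mu\in\mathbb R$. Suppose that at least one of $\chi^N(\mu+\delta\mu)$ and $\chi^1(\mu)$ is at most $K$. Then, for every source $h$ that is independent of $x_D$ and satisfies $\max_x|h_x|\le1$,}
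\begin{equation}
\max_x\big|b^N(\mu+\delta\mu,h)_x-b^1(\mu,h)_x\big|\le C\eta,\qquad
\big|\chi^N(\mu+\delta\mu)-\chi^1(\mu)\big|\le C\eta^{2/3}.
\label{main}
\end{equation}

Since $a\le L\le\eta$, a small $c$ guarantees our standing assumptions on $L$ and $\ell$. We prove Eq.~\eqref{main} in the next three subsections and derive its consequences in the fourth. In the proof we write the bare mass of each model as $s+\nu(\Gamma)$, with its own kernel~\eqref{gamma}, and denote its observables by $b_s$, $\chi_s$, $M_s^2$ and $B_s$.

\subsection{Large mass}

We first show that the truncated series approximates the exact theory. For either model, put
\[
\tilde b_s(h)=P_sh-P_sF_s(P_sh).
\]
Let $\sigma\ge S$, and assume for the moment that $\chi_\sigma\le2/S$. Consider a random source of the form
\begin{equation}
H_\sigma=X+\xi,\qquad|X|_q\le4SU_S/\ell,\qquad\xi\text{ distributed as }W_t\text{ for some }0\le t\le3S ,
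\label{class}
\end{equation}
where $X$ and $\xi$ need not be independent. We claim that
\begin{equation}
|P_\sigma H_\sigma|_q\le U_S,\qquad|b_\sigma(H_\sigma)-\tilde b_\sigma(H_\sigma)|_1\le a/\sigma .
\label{uv}
\end{equation}

We run the flow~\eqref{sde} from $H_\sigma$, labeled by $s\ge\sigma$. By Eqs.~\eqref{bubble} and~\eqref{ag} we have $gB_s\le1$ and $M_s^2\ge(S+s-\sigma)/2$. It follows that $\int_\sigma^sB_r\,dr\le\ell^{-13}\hat s$. Equations~\eqref{dss} and~\eqref{moments} now give
\[
|b_s(H_s)|_q\le\chi_\sigma|X|_q+|b_\sigma(\xi)|_q+A(q\ell^{-13}\hat s)^{1/2}\le AU_s/\ell .
\]
Letting $s\to\infty$ we get $|\varphi|_q\le1/a$. Next, set
\[
u_s=P_sH_s=P_s\Big(X+\xi+W_{s-\sigma}+\int_\sigma^sb_r(H_r)\,dr\Big).
\]
The kernel of $P_s$ has total weight $1/s$, and $P_sW_t$ has variance $t\Gamma_s(0)$. Hence $|u_s|_q\le AU_s/\ell\le U_s$. At $s=\sigma$ only the first two terms are present, and we obtain the first claim.

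Using $\partial_sP_s=-P_s^2$ and $\tilde b_s'=P_s-P_sF_s'P_s$, one finds
\[
\partial_s\tilde b_s+\frac1{2v}\sum_x\frac{\partial^2\tilde b_s}{\partial h_x^2}+\tilde b_s'[\tilde b_s]=-P_s\mathcal R_s(P_sh).
\]
By It\^o's formula, the error $\delta_s=b_s(H_s)-\tilde b_s(H_s)$ therefore satisfies
\begin{equation}
d\delta_s=\big\{P_s\mathcal R_s(u_s)-P_s\delta_s+P_sF_s'(u_s)[P_s\delta_s]\big\}\,ds+d(\text{martingale}).
\label{error}
\end{equation}
The martingale is square integrable on bounded intervals, since $\tilde b_s$ has degree $2n+1\le q/2$.

We shall integrate this equation backward from $s=\infty$. The Schwinger--Dyson equation is $(s-\Delta)b_s(h)=h-\langle F_\infty(\varphi)\rangle$, with $F_\infty(\varphi)=\nu\varphi+g\varphi^3/6$. It gives
\[
s\delta_s=sP_s\big\{F_s(u_s)-\E\big[F_\infty(\varphi)\,\big|\,H_r,\ r\le s\big]\big\}.
\]
As $s\to\infty$, the kernels of $F_s$ converge to those of $F_\infty$ and $u_s\to\varphi$ in $L^q$. Both terms in braces then tend to $F_\infty(\varphi)$ in $L^1$, so $|s\delta_s|_1\to0$. The same formula and Eq.~\eqref{e1} give the crude bound $|s\delta_s|_2\le a^{-4}$. Since $a^{-1/\ell}=e$, interpolation between $L^1$ and $L^2$ yields
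\[
|s\delta_s|_{\ell/(\ell-1)}\le|s\delta_s|_1^{1-2/\ell}\,|s\delta_s|_2^{2/\ell}\le e^{12}\big(|s\delta_s|_1+a^2\big).
\]
This allows us to handle the unbounded coefficient $F_s'(u_s)$. We take conditional expectations in Eq.~\eqref{error} and use Eqs.~\eqref{e2} and~\eqref{e4}. For $\sigma\le s\le s_1$ we obtain
\[
|\delta_s|_1\le|\delta_{s_1}|_1+\int_s^{s_1}\left\{\big(1+A\ell^{-4}\theta_r\big)|\delta_r|_1+a^4\theta_r^2+\frac{a^2\theta_r}r\right\}\frac{dr}r .
\]
By Eq.~\eqref{theta}, the Gronwall factor between $\sigma$ and $r$ is at most $2r/\sigma$. Hence
\[
\sigma|\delta_\sigma|_1\le2s_1|\delta_{s_1}|_1+2\int_\sigma^\infty\Big(a^4\theta_r^2+\frac{a^2\theta_r}r\Big)dr\le2s_1|\delta_{s_1}|_1+A\ell a^2 .
\]
Letting $s_1\to\infty$ proves Eq.~\eqref{uv}.

The assumption on $\chi_\sigma$ is in fact automatic. Let $\sigma$ be the smallest $s\ge S$ with $\chi_s\le2/S$, and take the constant source $H_\sigma=1$. Equations~\eqref{uv} and~\eqref{e1} give $|\sigma b_\sigma(1)-1|\le a+\ell^{-4}$, while Eq.~\eqref{ly} gives $0\le\chi_\sigma-b_\sigma(1)\le16gS^{-4}$. Thus $\chi_\sigma<2/S$, and by continuity $\sigma=S$. We conclude that Eq.~\eqref{uv} holds for all $\sigma\ge S$, and that
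\begin{equation}
S/2\le M_S^2\le2S .
\label{massS}
\end{equation}

\subsection{Bounded susceptibility}

We now compare the film and the surface at the same value $s_0\in\mathbb R$. We assume here that both susceptibilities at $s_0$ are at most $3K$. Put $\sigma=\max(s_0,S)$. For both models,
\begin{equation}
\sigma-s_0\le3S,\qquad\int_{s_0}^\sigma B_s\,ds\le\ell^{-13}S,\qquad\exp\int_{s_0}^\sigma\chi_s\,ds\le CS .
\label{integrals}
\end{equation}
This is trivial if $s_0\ge S$. Otherwise we change variables to $y=M_s^2$, which lies between $1/(3K)$ and $2S$ by Eq.~\eqref{massS}. We have $ds\le(1+gB)\,dy$ by Eq.~\eqref{ag}. On this interval Eq.~\eqref{bubble} gives $B\le C$, $\int B\,dy\le C\ell^{-14}S$ and $\int B\,dy/y\le C$. The three bounds follow.

Let $\Pi$ be the average over $x_D$. We run the flow~\eqref{sde} of the film from $H_{s_0}=h$ and define
\[
Y_s=\Pi b_s^N(H_s)-b_s^1(\Pi H_s).
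\]
By translation invariance in $x_D$, the initial value is $Y_{s_0}=b^N_{s_0}(h)-b^1_{s_0}(h)$, the quantity we want to bound. The averaged noise $\Pi W_t$ has variance $t/(Nv)=t/a^{D-1}$, so it is exactly the noise of the surface. It\^o's formula and Eq.~\eqref{burgers} for the surface then give a closed linear equation,
\[
dY_s=-(b_s^1)'(\Pi H_s)[Y_s]\,ds+d(\text{martingale}).
\]
By Eq.~\eqref{dss}, the matrix $(b_s^1)'$ has nonnegative entries and row sums at most $\chi_s^1$, whatever the source. Therefore $|Y_s|_1\le|Y_\sigma|_1+\int_s^\sigma\chi_r^1|Y_r|_1\,dr$, and Eq.~\eqref{integrals} implies
\begin{equation}
|Y_{s_0}|_1\le CS\,|Y_\sigma|_1 .
\label{stab}
\end{equation}
The whole strongly coupled range of scales thus costs only a power of $\ell$.

It remains to estimate $Y_\sigma$. We have $H_\sigma=X+\xi$, with $X=h+\int_{s_0}^\sigma b_s^N(H_s)\,ds$ and $\xi=W_{\sigma-s_0}$. Equations~\eqref{dss}, \eqref{moments} and~\eqref{integrals} give
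\[
|b_s^N(H_s)|_q\le3K+A(q\ell^{-13}S)^{1/2}\le U_S/\ell .
\]
So $H_\sigma$ is of the form~\eqref{class} for the film, and $\Pi H_\sigma$ is of that form for the surface. By Eq.~\eqref{uv}, we may replace $b$ by $\tilde b$ in both terms of $Y_\sigma$ with an error at most $2a$. Put $u=P_\sigma H_\sigma$, $\bar u=\Pi u$ and $w=u-\bar u$. Then
\begin{equation}
\Pi\tilde b_\sigma^N(H_\sigma)-\tilde b_\sigma^1(\Pi H_\sigma)
=-P_\sigma\big\{F_\sigma^N(\bar u)-F_\sigma^1(\bar u)\big\}-\Pi P_\sigma\big\{F_\sigma^N(\bar u+w)-F_\sigma^N(\bar u)\big\},
\label{split}
\end{equation}
where $F^N$ and $F^1$ are the forces built from $\Gamma^N$ and $\Gamma^1$.

The first term accounts for the heavy modes in the loops. It obeys Eq.~\eqref{e1} with the extra factor~\eqref{lip}, so by Eq.~\eqref{gnorm} it is at most $AL\ell^{14}U_S\le L\ell^{32}$.

The second term accounts for the heavy modes on the external lines. Its part linear in $w$ vanishes, because $(F_\sigma^N)'(\bar u)$ commutes with translations in $x_D$ and $\Pi w=0$. By Taylor's formula and Eq.~\eqref{e3}, it is at most $|w|_4^2$. Now $w=(1-\Pi)P_\sigma(X+\xi)$, and $\|(1-\Pi)P_\sigma\|_0\le L\|\nabla_DP_\sigma\|_0\le ALS^{-1/2}$. The Gaussian part of $w$ has variance $(\sigma-s_0)(\Gamma_\sigma^N(0)-\Gamma_\sigma^1(0))$. With Eq.~\eqref{heavy} and $L\le\ell^{-15}$ we get
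\[
|w|_4^2\le AL^2SU_S^2\ell^{-2}+ASL\ell=A(L^2\ell^{47}+L\ell^{29})\le AL\ell^{32}.
\]

Altogether $|Y_\sigma|_1\le AL\ell^{32}$, and Eq.~\eqref{stab} gives the first of the bounds
\begin{equation}
\max_x|b_{s_0}^N(h)_x-b_{s_0}^1(h)_x|\le C\eta,\qquad|\chi_{s_0}^N-\chi_{s_0}^1|\le C\eta^{2/3}.
\label{same}
\end{equation}
The second follows from the first and Eq.~\eqref{ly}, with the constant source $h=\eta^{1/3}$.

\subsection{Temperature-independent mass shift}

Two steps lead from Eq.~\eqref{same} to Eq.~\eqref{main}. The first is to assume a bound on only one of the models. Suppose that one susceptibility at $s_0$ is at most $2K$ and the other exceeds $3K$. Both decrease continuously to zero as $s$ grows. At some larger $s$ the second therefore equals $3K$, while the first is still at most $2K$. For small $\eta$ this contradicts Eq.~\eqref{same}. Hence a bound $2K$ on either susceptibility implies the bound $3K$ on both.

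The second step removes the dependence of the counterterms on $\beta$ and $R$. Given $\mu$, put $s_0=\mu-\nu(\Gamma^1)$. The film with bare mass $\mu+\delta\mu$ has $s=s_0+t$, where $t=\delta\mu-\nu(\Gamma^N)+\nu(\Gamma^1)$. By Eqs.~\eqref{lip} and~\eqref{gnorm},
\[
|t|\le8\ell^{13}a^{-2}e^{-\ell^2/2}\le a^6 .
\]
By Eq.~\eqref{ag}, this displacement changes $M^2$ by at most $a^6$. Under the hypothesis of the main result, one of $\chi_{s_0}^N$ and $\chi_{s_0}^1$ is thus at most $2K$, and Eq.~\eqref{same} applies. Moreover, between $s_0$ and $s_0+t$ the susceptibility of the film stays below $4K$ and changes by at most $Ca^6$.

Let $s_-\le s_+$ be the endpoints of this interval, and run the flow of the film from $H_{s_-}=h$. The martingale property gives $b_{s_-}^N(h)=\E\,b_{s_+}^N(H_{s_+})$. The drift has mean square at most $C$, so Eq.~\eqref{dss} yields
\[
\max_x|b_{s_-}^N(h)_x-b_{s_+}^N(h)_x|\le4K\,|H_{s_+}-h|_1\le C\big(|t|+\sqrt{|t|/v}\big)\le Ca .
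\]
Since $a\le\eta$, this completes the proof of Eq.~\eqref{main}.

\subsection{Correlation functions and critical mass}

Let $f$ be real and independent of $x_D$, with $\max|f|\le1$ and $\int_x|f_x|\le1$. Put $\varphi(f)=\int_xf_x\varphi_x$ and $Z(z)=\langle e^{z\varphi(f)}\rangle$. For real $z$ we have $(\ln Z)'=\int_xf_x\,b(\mu,zf)_x$. Under the hypothesis of the main result, Eq.~\eqref{dss} gives $|Z(z)|\le Z(\mathrm{Re}\,z)\le e^{C|z|^2}$ for both models. Equation~\eqref{main} gives $|Z^N-Z^1|\le C\eta$ on $[-1,1]$. By Cauchy's estimate on $|z|=e$, the Taylor polynomial $Q$ of $Z^N-Z^1$ of degree $d=m+\lceil|\ln\eta|\rceil$ is also bounded by $C\eta$ on $[-1,1]$. We apply Markov's inequality $\max|Q'|\le d^2\max|Q|$ on this interval $m$ times and obtain
\begin{equation}
\big|\langle\varphi(f)^m\rangle^N_{\mu+\delta\mu,0}-\langle\varphi(f)^m\rangle^1_{\mu,0}\big|\le C_m\,\eta\,|\ln\eta|^{2m}.
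\label{schwinger}
\end{equation}
Mixed moments follow by polarization.

Consequently, every continuum limit of the surface taken at bounded susceptibility is also the limit of the corresponding films, as long as $\ln(1/a)=o(L^{-1/60})$. This includes $a=L^k$ for every $k>1$. For $D=4$, the usual one- and two-loop counterterms in $\mu$ produce the non-Gaussian $\phi^4_3$ theory~\cite{BFS,GH}. On cubic tori its susceptibility is bounded as $a\to0$ for every coupling and mass at fixed volume, and uniformly in the volume throughout the symmetric phase; see Ref.~\cite{BD}.

The renormalized masses can be compared with no hypothesis at all. If both susceptibilities exceed $K$, the two values of $M^2$ differ by less than $1/K$. Otherwise Eq.~\eqref{main} applies. Since $K$ is arbitrary,
\begin{equation}
\sup_{\mu\in\mathbb R,\ \beta,R\ge1}\left|\min\Big\{1,\frac1{\chi^N(\mu+\delta\mu)}\Big\}-\min\Big\{1,\frac1{\chi^1(\mu)}\Big\}\right|\longrightarrow0\qquad(\eta\to0).
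\label{masses}
\end{equation}

Finally, let $D=4$ and $\beta=R\to\infty$. The critical mass $\mu_c$ of either model is the infimum of the bare masses for which $\limsup_R\chi<\infty$. If $\mu_R(y)$ is the bare mass at which $M^2=y$, then $\mu_c=\inf_{y>0}\limsup_R\mu_R(y)$. Each $\limsup$ is finite by Eq.~\eqref{integrals}. Keeping the periods in the derivation of Eq.~\eqref{gamma1}, we find $B\le A(R^{-3}M^{-4}+M^{-1}+L\ell)$. For $0<y'<y\le1$, Eq.~\eqref{ag} then gives
\[
0\le\mu_R(y)-\mu_R(y')\le A(1+g)\Big(\sqrt y+\frac1{R^3y'}\Big).
\]
Hence $\limsup_R\mu_R(y)$ lies within $A(1+g)\sqrt y$ of $\mu_c$, for both models. On the other hand, Eq.~\eqref{main} with $K=1/y$ and Eq.~\eqref{ag} give $|\mu_R^N(y)-\delta\mu-\mu_R^1(y)|\le C\eta^{2/3}$, uniformly in $R$. We let $R\to\infty$, then $\eta\to0$, and then $y\to0$. The result is
\begin{equation}
\mu_c^N-\delta\mu-\mu_c^1\longrightarrow0\qquad(\eta\to0).
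\label{critical}
\end{equation}

\section{Conclusions}

For $D=2,3,4$ we have replaced the one-loop relation~\eqref{source} by Eq.~\eqref{main}, which compares the full theories at any reduced coupling. The two are connected by the lowest order of Eq.~\eqref{hier}, which is $\nu_1=-\frac12\int_S^\infty\Gamma_s(0)\,ds$. In terms of lattice-regularized amplitudes,
\begin{equation}
\delta\mu=-\frac g2\left\{L\,\mathcal I_1^{D,2}(S;\infty,L)-\mathcal I_1^{D-1,1}(S;\infty)\right\}+\text{terms of order }g^2,\dots,g^n .
\end{equation}
The braces contain the terms that are discarded in Eq.~\eqref{source} for $\rho=1$. We draw the following conclusions.
\begin{itemize}
\item In the regime $\eta\to0$, every divergence of the thin-film limit is absorbed by one temperature-independent shift of the mass. The prescription of Ref.~\cite{CLLM} becomes a true limit.
\item The relation $\lambda_4=\lambda_3L$, obtained in Ref.~\cite{CLLM} by a resummation for many field components, holds for the one-component theory with no further renormalization of the field or the coupling. We keep $\lambda_3=g$ fixed, so there is no conflict with the obstructions found at fixed $\lambda_4$~\cite{L2,CLLM}.
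\item In Eq.~\eqref{critical} one may read $L$ as an inverse temperature. The critical point of the weakly coupled four-dimensional thermal theory is then the three-dimensional critical point plus a perturbatively computable shift. This is the premise of the effective-theory method~\cite{BN,Gould}.
\end{itemize}

Several questions remain open. The exponent $60$ has not been optimized. In $D=4$ the relative one-loop correction to the coupling is of order $gL\ln(L/a)$, which suggests that $L\ln(L/a)\to0$ is the sharp condition, and for $D\le3$ we expect no condition on $a$. We have proved neither statement. Our constants also grow with $K$. For this reason the correlation functions of the ordered phase in infinite volume are not covered, and at nonzero temperature we obtain Eq.~\eqref{masses} but not the convergence of the critical line itself.

\begin{thebibliography}{99}
\bibitem{AP} T. Appelquist and R. D. Pisarski, Phys. Rev. D \textbf{23}, 2305 (1981).
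\bibitem{AE} R. F. Alvarez-Estrada, \emph{$\phi^4$ theory in $1+d$ dimensions at high temperature: Dimensional reduction}, Phys. Rev. D \textbf{36}, no.~8 (1987).
\bibitem{L1} N. P. Landsman, Commun. Math. Phys. \textbf{125}, 643 (1989).
\bibitem{L2} N. P. Landsman, Nucl. Phys. B \textbf{322}, 498 (1989).
\bibitem{BN} E. Braaten and A. Nieto, Phys. Rev. D \textbf{51}, 6990 (1995), arXiv:hep-ph/9501375.
\bibitem{Gould} O. Gould, \emph{Real scalar phase transitions: a nonperturbative analysis}, arXiv:2101.05528.
\bibitem{CLLM} E. Cavalcanti, J. A. Louren\c{c}o, C. A. Linhares, and A. P. C. Malbouisson, \emph{Dimensional reduction of a finite-size scalar field model at finite temperature}, arXiv:1812.07087.
\bibitem{CLLM2} E. Cavalcanti, C. A. Linhares, J. A. Louren\c{c}o, and A. P. C. Malbouisson, \emph{The effect of boundary conditions on dimensionally reduced field-theoretical models at finite temperature}, arXiv:1904.10833.
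\bibitem{Cav} E. Cavalcanti, \emph{Feynman amplitudes in periodically compactified spaces -- Spin 0}, arXiv:2105.14425.
\bibitem{ADC} M. Aizenman and H. Duminil-Copin, Ann. Math. \textbf{194}, 163 (2021), arXiv:1912.07973.
\bibitem{Pol} J. Polchinski, Nucl. Phys. B \textbf{231}, 269 (1984).
\bibitem{KMR} C. Kopper, V. F. M\"uller, and T. Reisz, Ann. Henri Poincar\'e \textbf{2}, 387 (2001).
\bibitem{Duch} P. Duch, \emph{Flow equation approach to singular stochastic PDEs}, arXiv:2109.11380; P. Duch, M. Gubinelli, and P. Rinaldi, arXiv:2303.18112.
\bibitem{GM} M. Gubinelli and S.-J. Meyer, \emph{The FBSDE approach to sine-Gordon up to $6\pi$}, arXiv:2401.13648.
\bibitem{DSS} J. Ding, J. Song, and R. Sun, Probab. Theory Relat. Fields \textbf{186}, 477 (2023), arXiv:2107.09243, Corollary 1.3.
\bibitem{BD} R. Bauerschmidt and B. Dagallier, Commun. Pure Appl. Math. \textbf{77}, 2579 (2024), arXiv:2202.02295.
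\bibitem{FSS} J. Fr\"ohlich, B. Simon, and T. Spencer, Commun. Math. Phys. \textbf{50}, 79 (1976); J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. \textbf{62}, 1 (1978).
\bibitem{Leb} J. L. Lebowitz, Commun. Math. Phys. \textbf{35}, 87 (1974).
\bibitem{AG} M. Aizenman and R. Graham, Nucl. Phys. B \textbf{225}, 261 (1983).
\bibitem{SG} B. Simon and R. B. Griffiths, Commun. Math. Phys. \textbf{33}, 145 (1973).
\bibitem{New} C. M. Newman, Commun. Math. Phys. \textbf{41}, 1 (1975).
\bibitem{Eldan} R. Eldan, Geom. Funct. Anal. \textbf{23}, 532 (2013); A. El Alaoui and A. Montanari, IEEE Trans. Inf. Theory \textbf{68}, 7423 (2022).
\bibitem{BFS} D. C. Brydges, J. Fr\"ohlich, and A. D. Sokal, Commun. Math. Phys. \textbf{91}, 141 (1983).
\bibitem{GH} M. Gubinelli and M. Hofmanov\'a, Commun. Math. Phys. \textbf{384}, 1 (2021).
\end{thebibliography}

\end{document}
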